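\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pn}{pn}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}}

\title{Path decompositions of dense oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pullman conjectured that every orientation $D$ of a regular graph of odd degree can be decomposed into $\frac12\sum_v|d^+(v)-d^-(v)|$ paths. Gir\~ao, Granet, K\"uhn, Lo, and Osthus proved this for large complete graphs. We prove it for all large graphs of linear degree, with no assumption on connectivity or expansion. More generally, the conclusion holds for every large oriented graph $D$ of linear minimum degree in which each vertex satisfies $|d^+(v)-d^-(v)|\ge\Delta(D)/\delta(D)-o(1)$.
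\end{abstract}
\maketitle

\section{Introduction}

A theorem of Lov\'asz~\cite{Lov} implies that a graph on $n$ vertices whose degrees are all odd can be decomposed into $n/2$ paths. This is optimal, since some path has to end at each vertex. The corresponding questions for directed paths are much harder. Already for orientations of complete graphs they include Kelly's conjecture that regular tournaments have Hamilton decompositions, which K\"uhn and Osthus~\cite{KO} proved for large orders. Here we treat orientations of arbitrary dense regular graphs.

\subsection{Background}
The \emph{path number} $\pn(D)$ of a digraph $D$ is the least number of paths whose edge sets partition $E(D)$. Write $\ex_D(v):=d_D^+(v)-d_D^-(v)$ for the \emph{excess} of a vertex $v$. In any path decomposition, $v$ is an endpoint of at least $|\ex_D(v)|$ paths. This gives the bound
\[
\pn(D)\ge\ex(D):=\frac12\sum_{v\in V(D)}|\ex_D(v)|
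\]
of Alspach and Pullman~\cite{AP}, and $D$ is called \emph{consistent} if equality holds. Alspach, Mason, and Pullman~\cite{AMP} conjectured that all tournaments of even order are consistent. Lo, Patel, Skokan, and Talbot~\cite{LPST} proved this when the excess is large, and Gir\~ao, Granet, K\"uhn, Lo, and Osthus then obtained the following.

\begin{thm}[\cite{GGKLO}]\label{thm:old}
Every sufficiently large tournament of even order is consistent.
\end{thm}

They also determined the path number of large tournaments of odd order, exactly in most cases and asymptotically in the others. Pullman (see~\cite{RW,PY}) proposed that in Theorem~\ref{thm:old} the complete graph can be replaced by any regular graph of odd degree.

\begin{conj}[Pullman]\label{conj}
If $d$ is odd, then every orientation of a $d$-regular graph is consistent.
\end{conj}

Reid and Wayland~\cite{RW} proved the case $d=3$. Patel and Y\i ld\i z~\cite{PY} proved the conjecture for graphs of girth at least $200d^2$ and, for fixed $d$, for almost all $d$-regular graphs. In a related direction, Espuny D\'iaz, Patel, and Stroh~\cite{EPS} showed that random digraphs are consistent for a wide range of densities.

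\subsection{New results}
We prove Conjecture~\ref{conj} for all large graphs of linear degree. Theorem~\ref{thm:old} is the case $d=n-1$.

\begin{thm}\label{thm:pullman}
For every $\alpha>0$ there exists $n_0$ such that, if $n\ge n_0$ and $d\ge\alpha n$ is odd, then every orientation of a $d$-regular graph on $n$ vertices is consistent.
\end{thm}

Every vertex of odd degree has non-zero excess. So Theorem~\ref{thm:pullman} is a special case of the next result, which does not require regularity. Here $\delta(D)$ and $\Delta(D)$ denote the minimum and the maximum of $d^+(v)+d^-(v)$.

\begin{thm}\label{thm:main}
For every $\alpha>0$ there exist $\varepsilon>0$ and $n_0$ such that the following holds. Let $D$ be an oriented graph on $n\ge n_0$ vertices with $\delta(D)\ge\alpha n$. If
\[
|\ex_D(v)|\ge\frac{\Delta(D)}{\delta(D)}-\varepsilon\qquad\text{for all }v\in V(D),
\]
then $\pn(D)=\ex(D)$.
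\end{thm}

Thus Theorem~\ref{thm:pullman} remains true for graphs whose degrees are odd and only approximately equal. Moreover, constant excess suffices in every dense oriented graph.

\begin{cor}
For every $\alpha>0$ and all sufficiently large $n$, every oriented graph $D$ on $n$ vertices with $\delta(D)\ge\alpha n$ and $|\ex_D(v)|\ge1/\alpha$ for all $v$ is consistent.
\end{cor}

Our proof needs linear degree, and we do not settle Conjecture~\ref{conj} for sparser graphs.

\subsection{Organisation of the paper}
Section~\ref{sec:overview} outlines the proof, and Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and tools. In Section~\ref{sec:derive} we reduce Theorem~\ref{thm:main} to two lemmas. The first is proved in Section~\ref{sec:tight}. The second is proved in Section~\ref{sec:chains}, using a decomposition result from Section~\ref{sec:linkages}. Section~\ref{sec:remarks} discusses what remains open.

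\section{Proof overview}\label{sec:overview}

The proof of Theorem~\ref{thm:old} relies on the fact that almost regular tournaments are robust outexpanders. An orientation of a dense regular graph may contain no such expander, and it may have cutvertices through which many paths are forced. On the other hand, it usually has more paths available than its degrees require. Our proof is organised around this surplus.

\subsection{Tight sets}
There is no surplus in a set which induces an almost complete graph, is almost disconnected from the rest, and has the least possible excess outside one vertex. We cut off such \emph{tight} sets and decompose them using results of~\cite{GGKLO,KO}. As in~\cite{LPST,GGKLO}, an auxiliary vertex turns the last paths into Hamilton cycles.

\subsection{Cores and chains}
To the remaining graph we attach a complete digraph $B$ in such a way that all excesses vanish. It then suffices to find a decomposition into cycles which all meet $B$. Much as in the robust component decomposition of K\"uhn, Lo, Osthus, and Staden~\cite{KLOS}, we partition the vertices into boundedly many well connected \emph{cores} and a small exceptional set. The edges outside the cores are grouped into \emph{chains}, which are cycles with gaps to be filled inside the cores. They play a role similar to that of the layouts in~\cite{GGKLO}.

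A chain which misses the core containing $B$ has to be merged into one which visits that core. Suppose that it passes through $m$ cores and $m$ exceptional vertices. Roughly speaking, the cores offer $m\Delta/2$ chains to merge with, and the exceptional vertices block at most $m\Delta/2$ of these. Most of Section~\ref{sec:chains} is spent on gaining a linear term in this comparison.

\subsection{Filling the gaps}
Finally, we show that a core can be decomposed into systems of paths with prescribed endpoints, provided that there are linearly many more systems than its maximum semidegree. The approximate step ties up linear forests through varying small vertex sets, as in~\cite{FLS,GGKLO}. The leftover is absorbed one cycle at a time into two paths, an operation used in~\cite{LPST,EPS}. There may be quadratically many cycles, but only linearly many paths. We overcome this by routing the absorbing paths through a common sequence of vertices, between which their segments can be exchanged.

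\section{Notation}\label{sec:notation}

Digraphs have no loops or parallel edges, and oriented graphs have, in addition, no cycles of length two. Paths and cycles are directed. We write $d(v):=d^+(v)+d^-(v)$, and $\delta^0(G)$ and $\Delta^0(G)$ for the smallest and largest of all in- and outdegrees of $G$. A digraph is \emph{Eulerian} if all its excesses are zero. A \emph{linear forest} is a union of vertex-disjoint non-trivial paths.

We shall work with a sequence of counterexamples to Theorem~\ref{thm:main}. Thus all objects depend on an integer $n$ which tends to infinity along a sequence. We pass to subsequences freely, and the conclusions of our lemmas are only needed along a subsequence. In particular, each of finitely many given quantities may be assumed to be $o(n)$, $\Theta(n)$ or $\omega(n)$. Asymptotic bounds are uniform over the vertices, paths or sets to which they refer. All digraphs have at most $2n$ vertices, and a digraph is \emph{sparse} if its maximum degree is $o(n)$. For constants, $a\ll b$ means that $a$ is sufficiently small in terms of $b$. We use the inequalities of Chernoff and Azuma in their standard forms (see~\cite{JLR}).

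\section{Preliminaries}\label{sec:prelim}

\subsection{Hamilton decompositions}
A digraph on $m$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau m\le|S|\le(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$ inneighbours in $S$.

\begin{thm}[{\cite[Theorem 1.2]{KO}}]\label{thm:KO}
For every $\theta>0$ there is $\tau>0$ such that, for every $\nu>0$ and all large $m$, every $r$-regular robust $(\nu,\tau)$-outexpander on $m$ vertices with $r\ge\theta m$ decomposes into Hamilton cycles.
\end{thm}

\begin{thm}[\cite{GGKLO}]\label{thm:approx}
For every $\tau>0$ there is $\nu>0$ such that the following holds as $m\to\infty$. Let $G$ be an oriented graph on $m$ vertices whose in- and outdegrees are all $m/2+o(m)$. Let $\ell\le0.45m$ and let $F_1,\dots,F_\ell$ be linear forests on $V(G)$, whose edges are regarded as new. Suppose that each $F_i$ has $o(m)$ edges and each vertex lies in $o(m)$ of the $F_i$. Then there are Hamilton cycles $C_i$ with $F_i\subseteq C_i\subseteq G\cup F_i$, no two sharing an edge of $G$, such that the uncovered edges of $G$ form a robust $(\nu,\tau)$-outexpander.
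\end{thm}

To obtain this form, set aside an almost regular robust outexpander of small density using~\cite[Lemma 4.16]{GGKLO}, and apply~\cite[Theorem 14.2]{GGKLO} to the rest. A second application of that lemma shows that the rest satisfies the expansion hypothesis of that theorem.

\subsection{Colourings and matchings}
We need the following case of a theorem of Kahn.

\begin{thm}[\cite{Kahn}]\label{thm:Kahn}
Let $r$ be fixed and $\Delta\to\infty$. Consider a hypergraph, possibly with repeated edges, whose edges have size at most $r$. Suppose that each vertex lies in at most $\Delta$ edges and each pair of vertices lies in $o(\Delta)$ edges. If each edge has a list of at least $3\Delta/2$ colours, then the edges can be coloured from their lists so that intersecting edges get different colours.
\end{thm}

\begin{prop}\label{prop:Hall}
Consider a bipartite graph with two classes of size $m$, in which each vertex has at most $m/8$ non-neighbours in the other class. Then it has a perfect matching, and a uniformly random perfect matching contains any $s\le m/4$ given edges with probability at most $(2/m)^s$.
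\end{prop}

\begin{proof}
Existence follows from Hall's theorem. Condition on the presence of fewer than $s$ given edges, and let $ab$ be a further edge. A matching containing $ab$ has at least $m/2$ other unprescribed edges $a'b'$ such that $ab,a'b'$ can be replaced by $ab',a'b$. No matching arises from two such switches. So $ab$ has conditional probability at most $2/m$.
\end{proof}

\subsection{Linked digraphs}
A digraph $G$ is \emph{$(c,L)$-linked through} $W\subseteq V(G)$ if, for all distinct $u,v\in V(G)$, there is $2\le\ell\le L$ such that $G$ contains at least $cn^{\ell-1}$ paths of length $\ell$ from $u$ to $v$ with internal vertices in $W$. We omit $W$ if $W=V(G)$, and we omit $(c,L)$ if this holds for some constants $c>0$ and $L$.

\begin{lm}\label{lm:linked}
Let $\theta>0$ be fixed. Suppose that $\delta^0(G)\ge2\theta n$, that all excesses in $G$ are $o(n)$, and that every partition of $V(G)$ into two sets of size at least $\theta n$ is crossed by $\Omega(n^2)$ edges. Then $G$ is linked.
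\end{lm}

\begin{proof}
Since the excesses are $o(n)$, each such partition is crossed by at least $\rho n^2$ edges in each direction, for some constant $\rho>0$. Given $u\neq v$, let $R_1:=N^+(u)$, and obtain $R_{j+1}$ from $R_j$ by adding all vertices with at least $\rho n/4$ inneighbours in $R_j$. As long as $R_j$ misses at least $\theta n$ vertices, at least $\rho n/4$ vertices are added. So $v$ has at least $\theta n$ inneighbours in $R_j$ for some $j\le8/\rho+1$. By induction and the pigeonhole principle, each vertex of $R_j$ is reached from $u$ by $\Omega(n^{\ell-1})$ walks of some length $\ell\le j$. Hence the same is true of $v$ for some $2\le\ell\le j+1$. Only $O(n^{\ell-2})$ of these walks are not paths.
\end{proof}

\begin{lm}\label{lm:greedy}
For all $c,L$ there are $\kappa,C>0$ such that the following hold whenever $G$ is $(c,L)$-linked through $W$.
\begin{enumerate}
\item[(a)] Deleting the edges of a subdigraph of maximum degree at most $\kappa n$ leaves a digraph which is $(c/2,L)$-linked through $W$.
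\item[(b)] Let $1/n\le\mu\le\kappa$. Consider a list of ordered pairs of distinct vertices, with each vertex in at most $\mu n$ pairs. The pairs can be joined, one after another, by edge-disjoint paths of length at most $L$ with internal vertices in $W$, whose union has maximum degree at most $C\mu n$. Before each path is chosen, we may forbid any $\kappa n$ vertices from being internal vertices of it.
\end{enumerate}
\end{lm}

\begin{proof}
Let $\kappa_0:=c/(10L2^L)$, $C:=3+2L/\kappa_0$ and $\kappa:=\kappa_0/C$. Consider the paths of length $\ell$ between two given vertices. At most $2L\kappa_0n(2n)^{\ell-2}\le cn^{\ell-1}/20$ of them have an internal vertex in a given set of size $2\kappa_0n$. The same bound holds for those using an edge of a given subdigraph of maximum degree $2\kappa_0n$. This gives (a). For (b), choose the paths greedily, and forbid in addition the vertices which are already internal to at least $L\mu n/\kappa_0$ paths. There are at most $\mu n^2$ pairs, and hence at most $\kappa_0n$ such vertices. All degrees in the union stay at most $C\mu n\le\kappa_0n$, so the next path can always be chosen.
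\end{proof}

\subsection{Linear forests}
The use of residues in the next proof goes back to Alon's work on linear arboricity (see~\cite{Alon,AS}).

\begin{lm}\label{lm:forests}
Suppose that all excesses in $G$ are $o(n)$. Then all of $G$ except for a sparse subdigraph can be decomposed into at most $\Delta^0(G)+o(n)$ linear forests, such that each forest has $o(n)$ paths and each vertex is an endpoint of $o(n)$ paths in total.
\end{lm}

\begin{proof}
Let $s=\Theta(\log n)$ be an odd prime. By Chernoff's bound, there is a map $f\colon V(G)\to\mathbb Z_s$ such that each in- and outneighbourhood is split evenly among the classes, up to an error of $n^{2/3}$. For $a\ne0$, let $G_a$ consist of the edges $uv$ with $f(v)-f(u)=a$ and $f(u)\ne a$. A cycle in $G_a$ would meet all classes, so $G_a$ is acyclic. Only $O(n/s)$ edges at each vertex lie in no $G_a$. Moreover, $\sum_a\Delta^0(G_a)\le\Delta^0(G)+o(n)$ and $\sum_a|\ex_{G_a}(v)|=o(n)$ for all $v$.

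Fix $a$ and let $k:=\Delta^0(G_a)$. Form a bipartite multigraph with an edge $u^+v^-$ for each $uv\in E(G_a)$, and with $k-\max\{d^+_{G_a}(v),d^-_{G_a}(v)\}$ edges $v^+v^-$ for each $v$. By K\"onig's theorem it decomposes into $k$ matchings, and these yield a decomposition of $G_a$ into $k$ linear forests. One of $v^+,v^-$ is covered by all the matchings and the other by all but $|\ex_{G_a}(v)|$ of them. So $v$ is an endpoint in $|\ex_{G_a}(v)|$ of the forests. Altogether we have at most $\rho^2n^2$ paths, for some $\rho=o(1)$. Discard the at most $\rho n$ forests with more than $\rho n$ paths.
\end{proof}

\section{Deriving Theorem \ref{thm:main}}\label{sec:derive}

A \emph{marked graph} is an oriented graph $G$ on at most $n$ vertices in which each vertex $v$ carries $a(v)\le n$ \emph{sources} and $b(v)\le n$ \emph{sinks}, where $a(v)-b(v)=\ex_G(v)$. Sources and sinks are called \emph{terminals}, and each terminal is either \emph{real} or \emph{external}. We require that there are $o(n)$ external terminals, that every vertex carries a real terminal, and that no vertex carries both a real source and a real sink.

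A \emph{solution} is a decomposition of $G$ into paths, where trivial paths are allowed, in which each path is given a source at its first vertex and a sink at its last vertex. Each terminal must be used exactly once, and no path may be given two external terminals.

Fix $\alpha>0$ and let $\alpha n\le d\le n$. A set $Z\subseteq V(G)$ is \emph{tight} if $|Z|=d+o(n)$, only $o(n)$ edges of $G$ have exactly one endpoint in $Z$, and $Z\setminus\{y\}$ carries $d+o(n)$ terminals for some $y\in Z$.

\begin{lm}\label{lm:tight}
Let $G$ be a marked graph such that $V(G)$ is tight and $\delta(G)\ge d-o(n)$. Then $G$ has a solution.
\end{lm}

\begin{lm}\label{lm:slack}
Let $G$ be a marked graph with $\delta(G)\ge\alpha n-o(n)$ and $\Delta(G)\le d$, in which every vertex carries at least $d/\delta(G)-o(1)$ terminals. Suppose that $G$ has no tight set along any subsequence. Then $G$ has a solution.
\end{lm}

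\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails for $\alpha$, then there is a sequence of counterexamples $D$ with $n\to\infty$ and $\varepsilon\to0$. Let $d:=\Delta(D)$. Give each vertex $v$ exactly $|\ex_D(v)|\ge1$ real terminals, which are sources if $\ex_D(v)>0$ and sinks otherwise. Choose a subsequence and disjoint tight sets $Z_1,\dots,Z_s$ with $s$ as large as possible. Note that $s\le2/\alpha$. Let $Z_0$ be the set of remaining vertices.

There are $o(n)$ edges $uv$ between different sets $Z_j$. For each of them, put an external sink at $u$ and an external source at $v$. This makes each $D[Z_j]$ a marked graph, and degrees have dropped by $o(n)$. If $s\ge1$, then some vertex of $Z_1$ has excess $\pm1$, and so $\delta(D)\ge d-o(n)$. Thus Lemma~\ref{lm:tight} applies to $D[Z_1],\dots,D[Z_s]$. By the maximality of $s$, Lemma~\ref{lm:slack} applies to $D[Z_0]$, unless $Z_0$ is empty.

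Take a solution in each part. Use each edge $uv$ between different parts to join the two paths which hold its external terminals. These paths lie in different parts and their other terminals are real, so the result is a path. We obtain a path decomposition of $D$ with one path for each real source. Hence $\pn(D)=\ex(D)$, a contradiction.
\end{proof}

\section{Tight sets: proof of Lemma \ref{lm:tight}}\label{sec:tight}

\begin{proof}[Proof of Lemma~\ref{lm:tight}]
Let $y$ be as in the definition of a tight set. By reversing all edges if necessary, we may assume that the real terminals at $y$ are sources. Then $b(y)=o(n)$ and $d^+(y)\ge d/2-o(n)$. Call a terminal outside $y$ \emph{plain} if it is the only terminal at its vertex. Plain terminals are real, and all but $o(n)$ terminals outside $y$ are plain. So each $v\neq y$ carries $o(n)$ terminals, and all in- and outdegrees in $G':=G-y$ are $d/2+o(n)$. By Lemma~\ref{lm:linked}, $G'$ is linked.

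Let $k$ be the number of sources and let $\lambda(v):=d^-(v)+a(v)=d^+(v)+b(v)$. This is the number of paths which have to contain $v$. Since $G$ is oriented and every vertex carries a terminal,
\[
2\lambda(v)=d(v)+a(v)+b(v)\le2k.
\]
In particular, at least $d^-(y)$ sources lie outside $y$, and $r:=\max_{v\ne y}\lambda(v)$ satisfies $r\le k$. Note that $r=d/2+o(n)$. Let $q:=\lfloor d/10\rfloor$.

\step{1}{Reserving terminals}
If $d^-(y)\ge d/4$, reserve $q$ plain sources, $q$ plain sinks, $q$ inedges of $y$ and $q$ outedges of $y$. If $d^-(y)<d/4$, then $a(y)\ge d/2-o(n)$. In this case, use up each sink at $y$ together with a real source at $y$ in a trivial path. Then reserve $q$ real sources at $y$, $q$ outedges of $y$ and $q$ plain sinks. The number of remaining sources is $k-q$ in the first case and at least $d^+(y)-q$ in the second. So it is at least $r-q$.

\step{2}{Forming requests}
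This step uses only the remaining terminals and edges. Give each inedge $uy$ its own source outside $y$. In the first case of Step~1, arrange that $b(y)$ of these edges $uy$ get a plain source which is not at $u$, and pair these edges with the sinks at $y$.

The other inedges of $y$ and the sources at $y$ are together as numerous as the outedges $yw$. By Proposition~\ref{prop:Hall} we can match them to the outedges so that the source concerned is never at $w$. Now match the sources which do not yet have a sink to the remaining sinks. We do this so that no two external terminals are matched, and so that the vertex of the sink is neither the vertex of the source nor on an edge attached to that source. There are $\Omega(n)$ objects on each side, each with $o(n)$ forbidden partners, so Proposition~\ref{prop:Hall} applies again.

We call a source together with its sink and its attached edges a \emph{request}. A request prescribes the first vertex $s$ and the last vertex $t\neq s$ which its path has in $G'$. If $y$ is to be an internal vertex, it also prescribes a subpath $uyw$, which we represent by a new edge $uw$. Here $w\notin\{s,t\}$ and $u\ne t$. To \emph{serve} the request is to find a path from $s$ to $t$ consisting of edges of $G'$ and of the new edge, if there is one. Each vertex of $G'$ occurs in $o(n)$ requests.

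\step{3}{Serving the requests}
Use Lemma~\ref{lm:greedy} to serve all but $r-q$ requests by short paths, with each vertex of $G'$ on $o(n)$ of them. Let $\lambda'(v)$ be $\lambda(v)$ minus the number of these paths which contain $v$. Then $0\le r-\lambda'(v)=o(n)$ for all $v\ne y$. For each such $v$, choose $r-\lambda'(v)$ unserved requests in which $v$ does not occur, and say that they \emph{skip} $v$. If we always choose requests which skip the fewest vertices so far, then each request skips $o(n)$ vertices.

For each unserved request, take a path of new edges from $t$ to $s$ whose internal vertices are the skipped vertices, and add the edge $uw$ if there is one. This is a linear forest. Apply Theorem~\ref{thm:approx}, with a small constant $\tau$, to these forests and the unused part of $G'$. Each resulting Hamilton cycle contains a path which serves its request and visits exactly the vertices which are not skipped.

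\step{4}{Completing the decomposition}
Each $v\ne y$ now lies on
\[
(\lambda(v)-\lambda'(v))+(r-q)-(r-\lambda'(v))=\lambda(v)-q
\]
paths. Consider the unused edges of $G$. In the first case of Step~1, add a vertex with edges to the reserved sources and from the reserved sinks. In the second case, add edges from the reserved sinks to $y$. Either way we obtain a $q$-regular robust $(\nu/2,2\tau)$-outexpander, which has a Hamilton decomposition by Theorem~\ref{thm:KO}. Removing what we added leaves $q$ paths between the reserved terminals. These complete the solution.
\end{proof}

\section{Decomposing linked digraphs}\label{sec:linkages}

A \emph{demand} is a non-empty set of pairwise disjoint ordered pairs of distinct vertices. A \emph{linkage} for a demand consists of vertex-disjoint paths, one from $u$ to $v$ for each of its pairs $(u,v)$.

\begin{lm}\label{lm:linkages}
Let $\beta>0$ be fixed and let $G$ be linked. Consider a family of demands in $V(G)$ with the following properties.
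\begin{enumerate}
\item[(a)] Each demand has $o(n)$ pairs and each vertex lies in $o(n)$ demands.
\item[(b)] For each vertex $v$, the number of pairs starting at $v$ minus the number of pairs ending at $v$ is $\ex_G(v)$.
\item[(c)] There are at least $\Delta^0(G)+\beta n$ demands, and at least $\beta n$ of them consist of one pair.
\end{enumerate}
Then $G$ can be decomposed into linkages, one for each demand.
\end{lm}

\begin{proof}
Let $G$ be $(c,L)$-linked and choose constants $\xi\ll p\ll\eta\ll\gamma\ll\beta,c,1/L$. Put $T:=6L$, $k:=\lceil\gamma n\rceil$ and $m:=\lceil\eta n\rceil$. All paths chosen in Steps~1--3 will be edge-disjoint. By Lemma~\ref{lm:greedy}, the unused part of $G$ stays $(c/2,L)$-linked during Steps~1 and~2.

\step{1}{Constructing absorbers}
Choose $T+1$ disjoint groups of $k$ demands with one pair each. For each group choose vertices $w_0,\dots,w_m$, its \emph{anchors}. We take all anchors to be distinct and to lie in none of the chosen demands. We now describe the \emph{absorber} of one group.

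By a random choice, there are sets $A_1,\dots,A_m$, each consisting of $k$ non-anchors, such that any two non-anchors lie together in at least $\gamma^2m/5$ of them. For each pair $(u,v)$ of the group, take vertex-disjoint paths of length at most $L$ from $u$ to $w_0$ and from $w_m$ to $v$. For each $j\le m$ and $x\in A_j$, take a path $P_{j,x}$ of length at most $2L$ from $w_{j-1}$ through $x$ to $w_j$. The paths $P_{j,x}$ with a given $j$ form \emph{slot} $j$. We can ensure the following.
\begin{enumerate}
\item[(A1)] No anchor is an internal vertex of any of these paths.
\item[(A2)] The paths in a slot are internally disjoint, and for $j\ne j'$ the only common internal vertex of $P_{j,x}$ and $P_{j',x}$ is $x$.
\item[(A3)] Each non-anchor lies on at most $3\eta n$ of these paths.
\end{enumerate}
Indeed, apply Lemma~\ref{lm:greedy}(b) with $\mu=3\gamma$, building each $P_{j,x}$ from two halves. Forbid the anchors, the set $A_j$ or the pair $(u,v)$ in question, and the vertices of earlier paths with the same $j$, $x$ or demand. Also forbid the vertices which have already been chosen as internal vertices $\eta n$ times. This forbids $O(L\gamma n)$ vertices at a time.

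\step{2}{Reserving chords}
By a random choice, there is an undirected graph $R$ on $V(G)$ with $\Delta(R)\le3pn$ in which any two vertices have at least $p^2|V(G)|/2$ common neighbours. For each edge $uv$ of $R$, use Lemma~\ref{lm:greedy} to reserve a path from $u$ to $v$ and a path from $v$ to $u$, both of length at most $L$. Call these paths \emph{chords}. Their union is Eulerian and has maximum degree at most $\sqrt p\,n$.

\step{3}{The approximate decomposition}
The remaining digraph $G_1$ is linked and its excesses are $o(n)$. Let $M:=\lceil8/\beta\rceil+2$. Independently, put each edge of $G_1$ into a digraph $\Gamma$ with probability $\xi$, and put each vertex into one of $W_1,\dots,W_M$ uniformly at random. With high probability, $\Delta(\Gamma)\le5\xi n$ and $\Gamma$ is linked through each $W_j$. Indeed, each relevant number of paths of length $\ell$ has expectation $\Omega(n^{\ell-1})$. Of the random choices, $O(n)$ can change it by $O(n^{\ell-2})$ and the others by $O(n^{\ell-3})$. So Azuma's inequality gives a failure probability of $e^{-\Omega(n)}$.

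Let $G_2:=G_1\setminus\Gamma$. Assign each edge of $G_2$ to a uniformly random $j$ such that $W_j$ contains neither of its endpoints, and let $H_j$ consist of the edges assigned to $j$. By Chernoff's bound, we may assume that each $v\notin W_j$ satisfies
\[
d^\pm_{H_j}(v)=\Bigl(\frac1M\cdot\frac1{M-1}+\frac{M-2}M\cdot\frac1{M-2}\Bigr)d^\pm_{G_2}(v)+o(n)=\frac{d^\pm_{G_2}(v)}{M-1}+o(n).
\]
Applying Lemma~\ref{lm:forests} to each $H_j$ gives at most $\Delta^0(G)+\beta n/2$ forests in total. At least $\Delta^0(G)+3\beta n/4$ demands belong to no absorber. Give each forest in turn a uniformly random unused one of these demands, and delete from the forest all edges meeting that demand. There are always at least $\beta n/4$ choices. So by (a), a given vertex loses an edge with conditional probability $o(1)$ each time. We may therefore assume that the deleted edges form a sparse digraph.

We now complete the linkages for all demands outside the absorbers. Suppose that a demand has a forest in $H_j$ with paths $Q_1,\dots,Q_s$. (If it has no forest, take $j=1$ and $s=0$.) For one of its pairs $(u,v)$, connect $u,Q_1,\dots,Q_s,v$ in this order. Connect its other pairs directly. Each demand needs $o(n)$ connections and each vertex is an endpoint of $o(n)$ connections. So Lemma~\ref{lm:greedy} provides them in $\Gamma$, with internal vertices in $W_j$, such that those of one demand are internally disjoint and have no internal vertex in the demand. Since $H_j$ avoids $W_j$, we obtain linkages.

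Let $E$ be the digraph of edges not used so far. Then $\Delta(E)\le6\xi n$, and $E$ is Eulerian by (b).

\step{4}{Splitting the leftover into short cycles}
Decompose $E$ into cycles. View each cycle of length at least four as a polygon, and triangulate it in a zigzag, so that each vertex lies on at most two diagonals. Orient the triangles in the same sense as the cycle. Together they traverse each edge of the cycle once and each diagonal once in each direction.

For each diagonal $uv$ choose a path $uwv$ in $R$, using no edge of $R$ twice. This can be done greedily: if we avoid vertices $w$ which have already been chosen $\sqrt\xi\,n$ times, then only $O(\sqrt\xi\,n)$ common neighbours of $u$ and $v$ are unavailable. Replace each of the two traversals of $uv$ by the corresponding two chords through $w$. Each triangle becomes a closed trail of length at most $T$. The two chords of an unused edge of $R$ also form such a trail. Hence $E$ and the chords together decompose into cycles of length at most $T$. Each vertex lies on at most $\sqrt p\,n$ of these cycles.

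\step{5}{Absorbing the short cycles}
Consider the cycles $Q$ in turn. Choose an absorber whose anchors avoid $Q$, and distinct vertices $x,x'$ of $Q$. Then choose a slot $j$ with $x,x'\in A_j$ such that $P_{j,x}$ meets $Q$ only in $x$, $P_{j,x'}$ meets $Q$ only in $x'$, and no earlier cycle assigned to this slot meets $Q$. By (A2), these conditions exclude at most $2T+T\sqrt p\,n<\gamma^2m/5$ slots. Replace $P_{j,x}$ and $P_{j,x'}$ by the paths
\[
w_{j-1}P_{j,x}\,x\,Q\,x'\,P_{j,x'}w_j\qquad\text{and}\qquad w_{j-1}P_{j,x'}\,x'\,Q\,x\,P_{j,x}w_j.
\]

In the end, slot $j$ of each absorber still consists of $k$ paths from $w_{j-1}$ to $w_j$, each with at most $2T$ internal vertices, and (A1) still holds. Each non-anchor lies on at most three paths of any slot and on at most $4\eta n$ paths of the absorber.

It remains to distribute these paths. Each demand of the group starts with its two paths from Step~1. For $j=1,\dots,m$, we match the paths of slot $j$ to the $k$ demands, so that no demand receives two paths sharing a non-anchor. A path is incompatible with at most $8T\eta n\le k/8$ demands, and a demand with at most $6T(m+1)\le k/8$ paths. So Proposition~\ref{prop:Hall} applies. The paths given to a demand now form a linkage for it, and all edges of $G$ are covered.
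\end{proof}

\section{Constructing chains: proof of Lemma \ref{lm:slack}}\label{sec:chains}

\begin{proof}[Proof of Lemma~\ref{lm:slack}]
Add to $G$ a complete digraph on a new vertex set $B=\{z_1,\dots,z_n\}$. List the sources vertex by vertex, in order of increasing $a(v)$, and add an edge from $z_j$ to the vertex of the $j$th source, with indices modulo $n$. Similarly, list the sinks in order of increasing $b(v)$ and add an edge from the vertex of the $j$th sink to $z_j$. The resulting digraph $G^+$ is Eulerian and $\delta^0(G^+)\ge\alpha n/2-o(n)$. Call an edge \emph{external} if it represents an external terminal. We will decompose $G^+$ into cycles which meet $B$ and contain at most one external edge each. Deleting $B$ then gives a solution.

\step{1}{Finding the cores}
Choose a subsequence and a partition $U_0,\dots,U_h$ of $V(G^+)$ into sets of size at least $\alpha n/10$, with $o(n^2)$ edges between different sets and with $h$ as large as possible. By the degree bound, each set in fact has size at least $\alpha n/3$. All but $o(n)$ vertices of $B$ lie in one set, so we may assume that $B\subseteq U_0$. Choose $\zeta=o(1)$ with $\zeta n\to\infty$ such that at most $\zeta^2n^2$ edges join different sets. Let $X$ consist of the vertices of $G$ which lie on at least $\zeta n$ such edges, so that $|X|\le2\zeta n$. The sets $S_i:=U_i\setminus X$ are the \emph{cores}.

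Each vertex of a core lies on $o(n)$ edges which are not inside that core. For vertices of $G$ this is clear. For $B$, note that the terminals on $S_1\cup\dots\cup S_h$ are among the first $\zeta n^2$ entries of our lists. By the maximality of $h$ and Lemma~\ref{lm:linked}, each $G^+[S_i]$ is linked.

For $i\ge1$, let $t(i)$ be the number of edges between $S_i$ and $S_0$, in either direction. Since $G$ is oriented, $|S_i|\ge\delta(G)-o(n)$. Counting terminals gives
\begin{equation}\label{eq:t}
t(i)\ge|S_i|\qquad\text{and}\qquad t(i)\ge d-o(n).
\end{equation}
For a vertex $v\notin S_0$, let $t(v)$ be the number of edges between $v$ and $S_0$, and let $g(v)$ be the number of other edges at $v$. The latter are edges of $G$, so
\begin{equation}\label{eq:g}
g(v)\le d\qquad\text{and}\qquad d^+_{G^+}(v)=\tfrac12\bigl(t(v)+g(v)\bigr).
\end{equation}

\step{2}{Links and gates}
Let $H$ consist of the external edges and the edges which are not inside a core. It has $o(n^2)$ edges. We decompose $H$ into paths, called \emph{links}, each with both endpoints in cores, at most two internal vertices, all in $X$, and at most one external edge. To do so, first extend each edge of $G[X]$ greedily by a non-external edge from a core and a non-external edge to a core. Then pair the remaining in- and outedges at each $x\in X$ using Proposition~\ref{prop:Hall}. Each other edge of $H$ is a link by itself.

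The \emph{width} of a link is its number of internal vertices. A link with both endpoints in $S_i$ is a \emph{loop at $i$}. Choose the decomposition so as to minimise the number of loops at $1,\dots,h$. Then the following holds for $i\ge1$.
\begin{enumerate}
\item[$(*)$] If a loop at $i$ shares an internal vertex with a link which has no endpoint in $S_i$, then both have width two.
\end{enumerate}
Indeed, otherwise we could exchange their segments after the shared vertex and obtain two links which are not loops. Let $Z_i$ consist of $S_i$ and all vertices on loops at $i$.

A link of width $w$ from $S_i$ to $S_j$ has \emph{type} $(i,j,w)$. A type is \emph{rare} if it has $o(n)$ links and \emph{abundant} if it has $\omega(n)$ links. All other types may be assumed to have $\Theta(n)$ links. We define a set $Y\subseteq X$ of \emph{gates} as follows.
\begin{enumerate}
\item[(G1)] Include every vertex of $X$ which lies on at least $d/(100(h+1))$ links that are neither loops nor of abundant type.
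\item[(G2)] Consider each type $(i,j,1)$ with $i\ne j$ in turn. Suppose that, along some subsequence, a bounded subset of $X$ meets all but $o(n)$ links of this type. Choose the subsequence and the subset so that the subset is as small as possible, and include it.
\end{enumerate}
The number of gates is bounded, and we may assume that it is constant. A vertex of $X$ lies on only $O(|X|)$ links of width two. Together with the minimality in (G2), this shows that each gate lies on $\Omega(n)$ links of width one which join different cores.

Now cut all links at the gates. Unless stated otherwise, `link' and `loop' refer from now on to the resulting pieces. Call $0,\dots,h$ the \emph{hubs}, and call hubs and gates \emph{nodes}. Each link has a type $(p,q,w)$, where $p$ and $q$ are nodes, and we classify these types as before. The \emph{network} $N$ is the multidigraph on the nodes whose \emph{arcs} are the non-rare types with $p\ne q$. It does not depend on $n$. An arc is \emph{direct} if its width is zero. We have the following properties.
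\begin{enumerate}
\item[(N1)] As many links enter each node as leave it.
\item[(N2)] Each hub $i\ge1$ has a direct arc to or from $0$.
\item[(N3)] Every arc at a gate is direct and not abundant, and its other end is a hub. Each gate has an incoming and an outgoing arc, and is adjacent to at least two hubs.
\item[(N4)] For each arc and each constant $r$, any $r$ vertices outside $Y$ are avoided by $\Omega(n)$ links of that arc.
\end{enumerate}
Here (N1) holds as $G^+$ is Eulerian, and (N2) follows from~\eqref{eq:t}. For (N3), use the previous paragraph and the fact that only $o(n)$ edges of $G[X]$ meet $Y$. For (N4), note that each vertex lies on $O(n)$ links, and that each vertex outside $Y$ lies on $o(n)$ links of width zero or two. The remaining case follows from (G2).

\step{3}{Paths in the network}
In this step $i\ge1$ is a hub, $y$ is a gate, and $K$ is either $\{i\}$ or $\{i,y\}$. Call $K$ \emph{isolated} if every arc with exactly one end in $K$ is direct and has $0$ as its other end. The first claim is the only place where we use that there are no tight sets.

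\begin{claim}\label{cl:isolated}
If $\{i\}$ is isolated, then $g(v)\le t(i)-\Omega(n)$ for all $v\in Z_i$. If $\{i,y\}$ is isolated, then $g(y)\le t(i)-\Omega(n)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $K$ be the isolated set, and put $Z:=Z_i\cup(K\cap Y)$ and $Z':=Z\setminus(K\cap Y)$. In this proof we use the uncut links. Call a link \emph{stray} if it has exactly one endpoint in $S_i$, unless it joins $S_i$ and $S_0$ and all its internal vertices lie in $K\cap Y$. As $K$ is isolated, every stray link has a piece of rare type. So there are $o(n)$ stray links.

Let $x\in Z'\cap X$. By $(*)$, all the $\Omega(n)$ links of width one through $x$ have an endpoint in $S_i$. They cannot all be stray, so one of them is a loop at $i$. By $(*)$ again, every link through $x$ has an endpoint in $S_i$. It follows that every edge between $Z'$ and the complement of $Z$ lies on a stray link or joins $S_i$ and $S_0$. If $y\in K$, then all but $o(n)$ edges at $y$ have their other endpoint in $S_i\cup S_0$. Hence $g(v)\le|S_i|+o(n)$ for all $v\in Z$.

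Suppose that, along a subsequence, $g(v)\ge t(i)-o(n)$ for a vertex $v$ as in the claim. By~\eqref{eq:t} and~\eqref{eq:g}, each of $g(v)$, $t(i)$ and $|S_i|$ is $d+o(n)$. At least $|S_i|$ of the edges counted by $t(i)$ meet $B$. So $Z'$ carries $d+o(n)$ terminals, and only $o(n)$ edges of $G$ join $Z'$ to the complement of $Z$. If $y\in K$, then $v=y$ has $d-o(n)$ neighbours in $S_i$, and so only $o(n)$ other neighbours in $G$. Thus $Z$ is tight, a contradiction.
\end{proof}

\begin{claim}\label{cl:reach}
If $F$ is a set of at most one gate, then $N-F$ contains a path from $i$ to $0$ and a path from $0$ to $i$.
\end{claim}

\begin{proof}[Proof of Claim]
By symmetry it suffices to find the first path. Let $R$ be the set of nodes reachable from $i$ in $N-F$, and suppose that $0\notin R$. Each hub $j\in R$ has no arc to $0$, and so receives $t(j)-o(n)\ge d-o(n)$ links from $0$. All arcs leaving $R$ end in $F$. By (N1) we must have $F=\{y\}$, and at most $g(y)+o(n)\le d+o(n)$ links enter $R$.

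It follows that $i$ is the only hub in $R$ and that the direct arc from $0$ to $i$ is the only arc entering $R$. By (N3), $R$ contains no gate. Hence $y$ has $t(i)-o(n)\ge d-o(n)$ inneighbours in $S_i$. So $\{i,y\}$ is isolated and $g(y)\ge t(i)-o(n)$, contrary to Claim~\ref{cl:isolated}.
\end{proof}

In particular, $N$ is strongly connected, and by (N2) each hub $i\ge1$ lies on a cycle through $0$.

\begin{claim}\label{cl:two}
Let $p$ and $q$ be nodes which are not the same gate. Then $N$ contains a path from $0$ to $p$ and a path from $q$ to $0$, possibly trivial, with no gate in common.
\end{claim}

\begin{proof}[Proof of Claim]
Let $P$ be a shortest path from $0$ to $p$, subject to avoiding $q$ if $q$ is a gate. It exists by Claim~\ref{cl:reach} and (N3). Let $R$ be the set of nodes reachable from $q$ without using a gate of $P$, and suppose that $0\notin R$. By (N3), $R$ contains a hub, and every arc leaving $R$ goes from a hub to a gate of $P$. By (N2), every hub in $R$ has an arc from $0$. So any gate which receives an arc leaving $R$ is at distance at most two from $0$ along $P$. As gates are not adjacent, there is at most one such gate. This contradicts Claim~\ref{cl:reach}.
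\end{proof}

\begin{claim}\label{cl:surplus}
Suppose that $K$ is not isolated. If $K=\{i,y\}$, suppose also that $N$ has arcs in both directions between $i$ and $y$. Then $N$ has a cycle through $0$ and $i$ which contains at most one direct arc between $0$ and $K$.
\end{claim}

\begin{proof}[Proof of Claim]
If there is only one direct arc between $0$ and $i$, close it into a cycle using Claim~\ref{cl:reach} with $F=K\cap Y$. So assume that both are present. It now suffices to find a path from $K$ to $0$ or from $0$ to $K$ which has no internal node in $K$ and is not a single direct arc. Indeed, such a path can be closed into the required cycle within $K\cup\{0\}$.

Suppose that there is no such path. As $K$ is not isolated, some weak component $R$ of $N-(K\cup\{0\})$ is adjacent to $K$. Either $R$ contains a hub or it is a single gate, so it is also adjacent to $0$, by (N2) and (N3). Let $R_K$ and $R_0$ be the sets of nodes of $R$ which can be reached through $R$ from $K$ and from $0$, respectively. By strong connectivity, $R=R_K\cup R_0$ and every node of $R$ can reach $K\cup\{0\}$ through $R$. By assumption, nodes of $R_K$ cannot reach $0$ in this way, and nodes of $R_0$ cannot reach $K$. So $R_K$ and $R_0$ are disjoint, no arc joins them, and they contain the neighbours in $R$ of $K$ and of $0$, respectively. This contradicts the connectivity of $R$.
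\end{proof}

\step{4}{Partitioning the links into chains}
A \emph{chain} is a cyclic sequence of vertex-disjoint non-trivial paths, with endpoints in cores and internal vertices in $X$, such that the last vertex of each path and the first vertex of the next lie in the same core. These pairs of vertices are the \emph{gaps} of the chain. A chain \emph{visits} $i$ if it has a gap in $S_i$, and it is \emph{rooted} if it visits $0$. We decompose $H$ into chains of bounded size in four rounds.

(i) Call a link \emph{special} if it contains an external edge, or if it has rare type and is not a loop. There are $o(n)$ special links. Extend each of them to its own rooted chain by following the two paths of Claim~\ref{cl:two}. By (N4), we can do this with unused non-special links.

(ii) Let $\beta_1>0$ be a small constant. For each cycle $\sigma$ of $N$ through $0$, form $\lceil\beta_1n\rceil$ chains, each consisting of one link from each arc of $\sigma$. While doing so, avoid the vertices outside $Y$ which already lie on at least $\beta_1n/2$ of the chains for $\sigma$. Their number is bounded independently of $\beta_1$, so this is possible by (N4).

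(iii) Each remaining loop is a chain by itself.

(iv) The remaining links belong to arcs of $N$ and still satisfy (N1). Each arc has $\Omega(n)$ of them, and each abundant arc has $\omega(n)$. Call a cycle of $N$ \emph{abundant} if all its arcs are. Write the vector of these numbers of links as a sum of cycles $\sigma$ of $N$ with multiplicities $m_\sigma$. We can arrange that $m_\sigma=\omega(n)$ for every abundant cycle and $m_\sigma=\Theta(n)$ for every other cycle. To see this, first subtract each cycle with multiplicity a small constant fraction of its least entry, and then decompose the rest arbitrarily. Distribute the links of each arc at random among the cycles, with $m_\sigma$ going to each $\sigma$ which contains the arc. By Chernoff's bound, we may assume that each vertex lies on only $o(n)$ links of abundant type which go to non-abundant cycles.

Group the links given to $\sigma$ into $m_\sigma$ tuples, each with one link from each arc. We require that no two links of a tuple share a vertex of a core, and that its links of width two are disjoint. We add one arc at a time. Each link is incompatible with $o(n)$ partial tuples and vice versa, so we can use a uniformly random perfect matching from Proposition~\ref{prop:Hall}.

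Suppose that $\sigma$ is abundant, let $x,x'\in X$ be distinct, and put $s:=\lceil n\sqrt{n/m_\sigma}\,\rceil$. Then $\sqrt n\le s=o(n)$. At each stage there are $O(n^2)$ pairs consisting of a partial tuple containing $x$ and a link containing $x'$. The probability that $s$ of them are matched is at most $(O(n^2)/(sm_\sigma))^s\le2^{-\sqrt n}$. Also, $x$ and $x'$ lie on at most one common link. So we may assume that
\begin{equation}\label{eq:codeg}
\text{any two vertices of $X$ lie together in $o(n)$ tuples of abundant cycles.}
\end{equation}

When each core is contracted to a point, a tuple becomes a closed trail. Split it into cycles. The edges of the tuple inside $X$ form a matching, so each of these cycles meets a core and corresponds to a chain. Each path of such a chain has either a gate as its only internal vertex, or at most two internal vertices, all in $X\setminus Y$.

This completes the decomposition. Every rooted chain has exactly one gap in $S_0$, and so at most two edges with exactly one endpoint in $S_0$. Every unrooted chain has at most one gap in each core. Call a chain \emph{abundant} if it comes from an abundant cycle in round (iv). Call it \emph{ordinary} if it comes from round (i), round (ii) or a non-abundant cycle in round (iv). By (G1), and since $\beta_1$ is small,
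\begin{equation}\label{eq:light}
\text{each vertex of $X\setminus Y$ lies on at most $d/(50(h+1))$ ordinary chains.}
\end{equation}

\step{5}{Merging chains}
Two vertex-disjoint chains with gaps $(u,v)$ and $(u',v')$ in the same core can be \emph{merged} into one, by replacing these gaps with $(u,v')$ and $(u',v)$. We will merge every unrooted chain into a rooted one. The result is regarded as ordinary if the rooted chain was.

We take two precautions. First, let $\beta_2>0$ be a sufficiently small constant. For each $i\ge1$, set aside $\lceil\beta_2n\rceil$ chains from round (ii) which visit $i$. Nothing will be merged into these. Second, label the $o(n^2)$ unrooted chains with $o(n)$ labels, each used $o(n)$ times. We treat the label of a chain as an additional vertex of it, so that each rooted chain receives only $o(n)$ chains.

A \emph{candidate} for an unrooted chain $C$ is a current rooted chain which visits a hub visited by $C$ and avoids $V(C)\cap X$. At most $h\beta_2n+o(n)$ candidates have been set aside or share a core vertex or a label with $C$. The lower bounds below do not depend on $\beta_2$. So $C$ can be merged whenever we show that it has $\Omega(n)$ candidates.

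Call an unrooted chain \emph{short} if it is a single path with one internal vertex. We merge in three phases: the short chains last, the abundant chains with at least two paths second, and all others first. Suppose that $C$ visits a hub $i$ with $t(i)=\omega(n)$. Then $C$ has $\omega(n)$ candidates, since only $O(n)$ chains meet it. So when counting candidates in the first two phases, we may assume that $t(i)=O(n)$ for each hub $i$ visited by $C$. Then every edge between $S_0$ and such an $S_i$ lies in an ordinary rooted chain, as does every edge between $S_0$ and a gate.

\smallskip\noindent\emph{Phase 1.}
Each chain merged in this phase is ordinary or is a single path with two internal vertices. Each vertex lies on $o(n)$ chains of the second kind. So by~\eqref{eq:light}, throughout this phase and at its end,
\begin{equation}\label{eq:light2}
\text{any $2h$ vertices of $X\setminus Y$ meet at most $d/20$ ordinary rooted chains.}
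\end{equation}
Suppose that $C$ has $m$ paths, and so visits $m$ hubs. Let $F$ be its set of gates. By~\eqref{eq:t}, at least
\[
\frac{md}2+\frac12\sum_{y\in F}t(y)-o(n)
\]
ordinary rooted chains visit one of these hubs or meet $F$. By~\eqref{eq:g}, the number of pairs consisting of a gate in $F$ and a current chain containing it is at most
\[
\frac{|F|d}2+\frac12\sum_{y\in F}t(y).
\]
If $|F|<m$, then by~\eqref{eq:light2} there are at least $d/2-d/20-o(n)$ candidates.

Otherwise $|F|=m$ and $V(C)\cap X=F$. As $C$ is not short, $m\ge2$. The chain $C$ follows a cycle $\sigma$ of $N$ whose arcs are all direct. In round (iv), this cycle gave $m_\sigma$ chains which contain all of $F$, and these lie in distinct current chains. Each of those current chains is counted $m$ times in the second display. So there are at least $(m-1)m_\sigma-o(n)=\Omega(n)$ candidates. Hence all chains of this phase can be merged, one at a time.

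\smallskip\noindent\emph{Phase 2.}
Each chain of this phase visits at least two hubs and, by (N3), contains no gate. By~\eqref{eq:t} and~\eqref{eq:light2}, it has at least $d-d/20-o(n)$ candidates. So it has a list of at least $0.9d$ rooted chains into which it could be merged. View the chains of this phase, with their labels, as the edges of a hypergraph. These edges have bounded size. A vertex $x\in X$ lies in at most $g(x)/2\le d/2$ of them, and a core vertex or label lies in $o(n)$. By~\eqref{eq:codeg}, any two vertices lie in $o(n)$ common edges. Theorem~\ref{thm:Kahn} now assigns the chains to members of their lists so that chains with the same assignment are disjoint. Merge them accordingly.

\smallskip\noindent\emph{Phase 3.}
Let $C$ be short, with internal vertex $x$ and endpoints in $S_i$. Let $f$ be the number of rooted chains which visit $i$ and have at most one edge between $S_0$ and $S_i\cup\{x\}$. At least $(t(i)+t(x)+f)/2$ rooted chains visit $i$ or contain $x$. So by~\eqref{eq:g}, the number of candidates is at least
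\[
\tfrac12\bigl(t(i)-g(x)+f\bigr),
\]
where $t(i)-g(x)\ge-o(n)$. Let $K:=\{i,x\}$ if $x$ is a gate, and $K:=\{i\}$ otherwise. In the first case $C$ comes from round (iv), so $N$ has both arcs between $i$ and $x$.

If $K$ is not isolated, take the cycle from Claim~\ref{cl:surplus}. At least $\beta_1n/3$ of its chains from round (ii) are counted by $f$: all of them if $x$ is a gate, and those avoiding $x$ otherwise. If $K$ is isolated, then $t(i)-g(x)=\Omega(n)$ by Claim~\ref{cl:isolated}. Here we use that if $K=\{i\}$ is isolated, then all arcs at $i$ are direct, so $C$ comes from round (iii) and $x\in Z_i$. In all cases there are $\Omega(n)$ candidates, and we merge the short chains one at a time.

\step{6}{Filling the gaps}
Now $H$ is decomposed into $o(n^2)$ rooted chains, each with $o(n)$ vertices and at most one external edge. Insert into each chain, at its gap in $S_0$, an edge of $G^+[B]$ which is disjoint from the chain. Also add $3n$ new chains, each consisting of one edge of $G^+[B]$. We choose all these edges greedily so that they are distinct and form a sparse digraph.

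Let $G_i$ consist of the edges of $G^+[S_i]$ which lie in no chain. It is linked by Lemma~\ref{lm:greedy}(a). Each chain visiting $i$ gives a demand in $S_i$, namely its set of gaps there. These demands satisfy Lemma~\ref{lm:linkages}(a), and they satisfy (b) because $G^+$ is Eulerian. For $i=0$, the $3n$ new chains ensure (c).

Let $i\ge1$. The chains which were set aside give $\Omega(n)$ demands with one pair. Moreover,
\[
\Delta^0(G_i)\le\tfrac12\max_{v\in S_i}g(v)+o(n)\le\frac d2+o(n).
\]
If $\{i\}$ is isolated, then by Claim~\ref{cl:isolated} there are at least $t(i)/2\ge\Delta^0(G_i)+\Omega(n)$ demands. Otherwise, Claim~\ref{cl:surplus} and round (ii) show that there are at least $(t(i)+\beta_1n)/2\ge d/2+\Omega(n)$ demands. So (c) holds in both cases.

Apply Lemma~\ref{lm:linkages} to each $G_i$ and fill the gaps of each chain with its linkages. Every core vertex of a chain belongs to one of its gaps, so each chain becomes a cycle. These cycles decompose $G^+$, and each of them meets $B$ and contains at most one external edge.
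\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The ratio of the degrees}
We do not know whether the bound on the excesses in Theorem~\ref{thm:main} can be replaced by $\ex_D(v)\ne0$. This would give a full analogue of Lov\'asz's theorem for dense oriented graphs. Our proof yields one further case.

\begin{prop}
For every $\beta>0$ and all sufficiently large $n$, the following holds. Every oriented graph $D$ on $n$ vertices with $(1/2+\beta)n\le\delta(D)\le\Delta(D)\le(1-\beta)n$ and with no vertex of excess zero is consistent.
\end{prop}

\begin{proof}
Take a sequence of counterexamples, let $d:=\Delta(D)$, and give $D$ real terminals as in Section~\ref{sec:derive}. Every partition of $V(D)$ into two sets of linear size is crossed by $\Omega(n^2)$ edges. So there is no tight set, and any core $S_i$ with $i\ge1$ has $n-o(n)$ vertices. This gives~\eqref{eq:t}. The proof of Lemma~\ref{lm:slack} used the bound $d/\delta(G)-o(1)$ only to establish~\eqref{eq:t}, so it yields a solution.
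\end{proof}

\subsection{Sparser graphs}
Linear degree enters our proof in two ways. It bounds the size of the network $N$, and it ensures that the edges leaving a core are negligible compared with the connectivity inside it. Both properties fail, for example, for a blow-up of a long directed cycle. Proving Conjecture~\ref{conj} for all sufficiently large $d$, independently of $n$, seems to be the natural next problem.

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon. The linear arboricity of graphs. \emph{Israel J. Math.}, 62:311--325, 1988.
\bibitem{AS} N.~Alon and J.~H. Spencer. \emph{The probabilistic method}. Wiley, fourth edition, 2016.
\bibitem{AMP} B.~Alspach, D.~W. Mason, and N.~J. Pullman. Path numbers of tournaments. \emph{J. Combin. Theory Ser. B}, 20:222--228, 1976.
\bibitem{AP} B.~Alspach and N.~J. Pullman. Path decompositions of digraphs. \emph{Bull. Austral. Math. Soc.}, 10:421--427, 1974.
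\bibitem{EPS} A.~Espuny D\'iaz, V.~Patel, and F.~Stroh. Path decompositions of random directed graphs. arXiv:2109.13565.
\bibitem{FLS} A.~Ferber, E.~Long, and B.~Sudakov. Counting Hamilton decompositions of oriented graphs. \emph{Int. Math. Res. Not.}, 2018:6908--6933, 2018.
\bibitem{GGKLO} A.~Gir\~ao, B.~Granet, D.~K\"uhn, A.~Lo, and D.~Osthus. Path decompositions of tournaments. \emph{Proc. London Math. Soc.}, 126, 2023. Numbering as in arXiv:2010.14158.
\bibitem{JLR} S.~Janson, T.~\L uczak, and A.~Ruci\'nski. \emph{Random graphs}. Wiley, 2000.
\bibitem{Kahn} J.~Kahn. Asymptotically good list-colorings. \emph{J. Combin. Theory Ser. A}, 73:1--59, 1996.
\bibitem{KLOS} D.~K\"uhn, A.~Lo, D.~Osthus, and K.~Staden. The robust component structure of dense regular graphs and applications. \emph{Proc. London Math. Soc.}, 110:19--56, 2015.
\bibitem{KO} D.~K\"uhn and D.~Osthus. Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments. \emph{Adv. Math.}, 237:62--146, 2013.
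\bibitem{LPST} A.~Lo, V.~Patel, J.~Skokan, and J.~Talbot. Decomposing tournaments into paths. \emph{Proc. London Math. Soc.}, 121:426--461, 2020.
\bibitem{Lov} L.~Lov\'asz. On covering of graphs. In \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, pages 231--236. Academic Press, 1968.
\bibitem{PY} V.~Patel and M.~A. Y\i ld\i z. Path decompositions of oriented graphs. arXiv:2411.06982.
\bibitem{RW} K.~B. Reid and K.~Wayland. Minimum path decompositions of oriented cubic graphs. \emph{J. Graph Theory}, 11:113--118, 1987.
\end{thebibliography}

\end{document}
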